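\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title{A proof without weights for one-dimension quasilinear\\ wave equations with null conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zha's theorem that one-dimension systems of quasilinear wave equations with null conditions have global, asymptotically free classical solutions for small initial data. The proof uses no weighted or space-time energies. We apply the ordinary energy inequality on unit intervals moving with speed $\pm1$, and use the fact that two such intervals with opposite velocities overlap for at most one unit of time. The same argument lowers the weight required of the data from $\langle x\rangle^{s}$ with $s>1$ to $\langle x\rangle^{s}$ with $s>1/2$, which is optimal.\\
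\emph{Keywords}: One-dimension quasilinear wave equations; null conditions; global existence.\\
\emph{2020 MSC}: 35L05; 35L72.
\end{abstract}

\section{Introduction and main result}

In \cite{Zha}, Zha proved that one-dimension systems of quasilinear wave equations with null conditions admit global classical solutions for small data, and that these solutions behave like free waves as $t\to+\infty$. The semilinear case had been treated by Luli, Yang and Yu \cite{LYY}. The purpose of this paper is to give a simpler proof of Zha's theorem, under a weaker assumption on the data.

The theorems of Klainerman \cite{Kl} and Christodoulou \cite{Ch} in three space dimensions, and of Alinhac \cite{Al} in two, combine the null condition with the decay of linear waves. On the line there is no decay, and one uses instead that waves with different velocities separate. For semilinear first order systems this idea goes back to Tartar \cite{Ta}; see Bianchini and Staffilani \cite{BS}. For scalar quasilinear equations one can integrate along characteristics, as Abbrescia and Wong \cite{AW} do. For systems, as Cha and Shao \cite{CS} point out, the characteristic speeds may have variable multiplicity and need not be differentiable, so that method is not available in general. Both \cite{Zha} and \cite{CS} rely on weighted energy estimates.

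We keep the setting of \cite{Zha}. Put
\[
\xi=\frac{t+x}{2},\quad \eta=\frac{t-x}{2},\qquad
\partial_\xi=\partial_t+\partial_x,\quad \partial_\eta=\partial_t-\partial_x,
\]
and consider, for $u=u(t,x)\in\R^n$, the Cauchy problem
\begin{gather}
u_{\xi\eta}=A_1u_{\xi\eta}+A_2u_{\xi\xi}+A_3u_{\eta\eta}+F,\label{eq}\\
t=0:\quad u=u_0,\quad u_t=u_1.\label{data}
\end{gather}
The symmetric $n\times n$ matrices $A_1,A_2,A_3$ and the vector $F$ are smooth functions of $(u,u_\xi,u_\eta)$. The \emph{null condition} requires that, near the origin,
\begin{equation}\label{null}
\begin{gathered}
A_1=O(|u|+|u_\xi|+|u_\eta|),\qquad A_2=O(|u_\eta|),\\
A_3=O(|u_\xi|),\qquad F=O(|u_\xi||u_\eta|).
\end{gathered}
\end{equation}
A classical solution is a solution of class $C^2$. We work in $t\ge0$, since the change $(t,x)\to(-t,-x)$ preserves all our hypotheses.

The proof in \cite{Zha} propagates energies with the weights $\langle\xi\rangle^{1+\delta}$ and $\langle\eta\rangle^{1+\delta}$, where $\langle x\rangle=(1+x^2)^{1/2}$. It couples them with space-time energies obtained from Alinhac's ghost weight. The low order derivatives, the top order derivatives and certain mixed top order derivatives each need their own argument.

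We replace all these energies by one unweighted quantity. For each unit interval moving to the left with speed one, take the largest $H^2$ size that $u_\xi$ ever has on it. Do the same for $u_\eta$ on intervals moving to the right, and add up. The main observation is that cutting $u_\xi$ off to a left-moving interval creates only errors in which a left-moving wave multiplies a right-moving one. So the intervals need not follow the true characteristics, and one application of the ordinary energy inequality covers all derivatives. The errors are then summed by counting how long two intervals overlap.

This last step is a discrete form of Tartar's interaction estimate \cite{Ta,BS}. From \cite{Zha} we take the idea of estimating mixed derivatives directly from the equation. Summation over unit cubes was used in place of weights by Marzuola, Metcalfe and Tataru \cite{MMT} for quasilinear Schr\"odinger equations. The only result we quote without proof is the classical local theory of symmetric hyperbolic systems.

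As in \cite{Zha}, a function $u\in C(\R^+;\dot H^1(\R))\cap C^1(\R^+;L^2(\R))$ is called \emph{asymptotically free in the energy sense} if some solution $v$ of $v_{\xi\eta}=0$ with data in $\dot H^1(\R)\times L^2(\R)$ satisfies
\begin{equation}\label{free}
\lim_{t\to+\infty}\big(\|u_\xi-v_\xi\|_{L^2_x(\R)}+\|u_\eta-v_\eta\|_{L^2_x(\R)}\big)=0.
\end{equation}
Let $I_k=[k,k+1]$ and
\[
\|f\|_*=\sum_{k\in\mathbb Z}\|f\|_{L^2(I_k)}.
\]
Our main result is as follows.

\begin{thm}\label{main}
Suppose that \eqref{eq} satisfies the null condition \eqref{null}. There is $\varepsilon_0>0$ such that, whenever $0<\varepsilon\le\varepsilon_0$ and
\begin{equation}\label{small}
\sum_{l=0}^{3}\|\partial_x^lu_0\|_*+\sum_{l=0}^{2}\|\partial_x^lu_1\|_*\le\varepsilon,
\end{equation}
the problem \eqref{eq}--\eqref{data} has a unique global classical solution. This solution is asymptotically free in the energy sense.
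\end{thm}

\begin{rem}
By the Cauchy--Schwarz inequality, $\|f\|_*\le C_\delta\|\langle x\rangle^{1+\delta}f\|_{L^2(\R)}$ for every $\delta>-1/2$. Hence the conclusion holds whenever
\begin{equation}\label{weighted}
\sum_{l=0}^{3}\|\langle x\rangle^{1+\delta}\partial_x^lu_0\|_{L^2(\R)}+\sum_{l=0}^{2}\|\langle x\rangle^{1+\delta}\partial_x^lu_1\|_{L^2(\R)}
\end{equation}
is at most $\varepsilon_0/C_\delta$. The case $0<\delta<1$ is Theorem {\rm1.1} of {\rm\cite{Zha}}.
\end{rem}

\begin{rem}
The value $\delta=-1/2$ is not admissible. Take Nirenberg's example $u_{\xi\eta}=u_\xi u_\eta$, with $n=1$, $u_0=0$ and $u_1=\varepsilon/\big(\langle x\rangle\log(1+\langle x\rangle)\big)$. For $\delta=-1/2$ the quantity \eqref{weighted} is $O(\varepsilon)$. If $u$ were global, $e^{-u}$ would solve the linear wave equation, so that $e^{-u(t,0)}=1-\frac12\int_{-t}^tu_1\,dx$. The right side is negative for large $t$.
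\end{rem}

Section \ref{pre} contains a pointwise form of the null condition, the energy inequality and the local theory. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminaries}\label{pre}

Write $Z=(\partial_\xi,\partial_\eta)$ and $Z^a=\partial_\xi^{a_1}\partial_\eta^{a_2}$. For a solution $u$, set
\[
P_m=\sum_{|a|\le m}|Z^au_\xi|,\qquad Q_m=\sum_{|a|\le m}|Z^au_\eta|,\qquad R=P_1Q_2+P_2Q_1 .
\]
With coefficients evaluated along $u$, let $B=I-A_1$ and
\[
L=B\partial_\xi\partial_\eta-A_2\partial_\xi^2-A_3\partial_\eta^2
=M\partial_t^2-2K\partial_t\partial_x-N\partial_x^2,
\]
where
\[
M=B-A_2-A_3,\qquad K=A_2-A_3,\qquad N=B+A_2+A_3.
\]
Thus \eqref{eq} reads $Lu=F$.

Fix $0<\nu\le1$ so small that \eqref{null} holds, and each $A_i$ has operator norm at most $1/6$, on the set
\[
\Omega=\{|u|+|u_\xi|+|u_\eta|<2\nu\}.
\]
There the eigenvalues of $B$, $M$ and $N$ lie in $[1/2,3/2]$. Constants denoted by $C$, or implied by $O(\cdot)$, depend only on the system. In the first two lemmas, $u$ is a smooth solution on $[0,T]\times\R$ with
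\begin{equation}\label{boot}
|u|+P_1+Q_1\le\nu.
\end{equation}

\begin{Lemma}\label{structure}
Under \eqref{boot}, we have
\begin{gather}
|A_2|+|ZA_2|+|\partial_\eta A_1|\le CQ_1,\label{coef}\\
|Z^au_{\xi\eta}|\le CR\quad(|a|\le1),\qquad |LZ^au|\le CR\quad(|a|\le2).\label{nullest}
\end{gather}
\end{Lemma}

\begin{proof}
Let $g$ stand for any smooth function of $(u,u_\xi,u_\eta)$. By the chain rule and \eqref{boot}, $|Z^dg|\le C$ for $|d|\le1$, and $|Z^dg|\le C(P_2+Q_2)$ for $|d|=2$. By \eqref{null} and Taylor's formula, the entries of $A_2$, $A_3$ and $F$ are finite sums of terms $gu_\eta^j$, $gu_\xi^i$ and $gu_\xi^iu_\eta^j$, respectively. This proves \eqref{coef} for $A_2$. For $A_1$, note that $\partial_\eta(u,u_\xi,u_\eta)=O(Q_1)$.

Now apply $Z^a$, $|a|\le2$, to
\[
u_{\xi\eta}=B^{-1}(A_2u_{\xi\xi}+A_3u_{\eta\eta}+F).
\]
Each component of the right side becomes a finite sum of terms
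\[
(Z^dg)(Z^bu_\xi^i)(Z^cu_\eta^j),\qquad |d|\le2,\quad |b|+|c|+|d|\le|a|+1 .
\]
Such a term is $O(R)$ provided that $|b|,|c|\le2$. Indeed, if $|d|\le1$, then $Z^dg$ is bounded and one of $|b|,|c|$ is at most $1$. If $|d|=2$, the term is at most $C(P_2+Q_2)P_1Q_1\le CR$.

For $|a|\le1$ every term has $|b|,|c|\le2$, which gives the first bound in \eqref{nullest}. For $|a|\le2$ an exception can occur only when all of $Z^a$ falls on $u_{\xi\xi}$ or on $u_{\eta\eta}$. Therefore
\[
Z^au_{\xi\eta}=B^{-1}(A_2Z^au_{\xi\xi}+A_3Z^au_{\eta\eta})+O(R),
\]
which is the second bound.
\end{proof}

The next lemma is the usual energy inequality for $L$, with the error term written in the null frame.

\begin{Lemma}\label{energy}
Assume \eqref{boot}. If $V:[0,T]\times\R\to\R^n$ is smooth and compactly supported, then
\[
\sup_{0\le t\le T}\|ZV(t)\|_{L^2}\le C\|ZV(0)\|_{L^2}
+C\int_0^T\big\||LV|+|V_\eta|+Q_1|V_\xi|\big\|_{L^2}\,dt .
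\]
\end{Lemma}

\begin{proof}
The energy $E(t)=\int_\R(V_t\cdot MV_t+V_x\cdot NV_x)\,dx$ is comparable to $\|ZV(t)\|_{L^2}^2$. As $M$, $K$ and $N$ are symmetric, integration by parts gives
\[
E'=\int_\R(2V_t\cdot LV+r)\,dx,
\]
where
\[
r=V_t\cdot(M_t-2K_x)V_t+V_x\cdot N_tV_x-2V_t\cdot N_xV_x .
\]
Insert $V_t=(V_\xi+V_\eta)/2$ and $V_x=(V_\xi-V_\eta)/2$ into $r$. The first derivatives of the coefficients are bounded, so the terms containing $V_\eta$ are $O(|V_\eta||ZV|)$. Since $M+N=2B$ and $K+N=B+2A_2$, what remains is
\[
\tfrac14V_\xi\cdot\big((M+N)_t-2(K+N)_x\big)V_\xi
=-V_\xi\cdot\big(\tfrac12\partial_\eta A_1+\partial_xA_2\big)V_\xi .
\]
This is $O(Q_1|V_\xi|^2)$ by \eqref{coef}. Hence
\[
E'\le CE^{1/2}\big\||LV|+|V_\eta|+Q_1|V_\xi|\big\|_{L^2},
\]
and we integrate in time.
\end{proof}

Finally we recall the standard local theory.

\begin{Lemma}\label{local}
{\rm(i)} Let $u_0,u_1\in C_c^\infty(\R)$, with $(u,u_\xi,u_\eta)\in\Omega$ at $t=0$. Then \eqref{eq}--\eqref{data} has a smooth solution on some $[0,T^*)\times\R$, with compact support in $[0,T]\times\R$ for each $T<T^*$, such that $T^*=+\infty$ if \eqref{boot} holds on $[0,T^*)\times\R$.

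{\rm(ii)} A classical solution with $(u,u_\xi,u_\eta)\in\Omega$ everywhere coincides with every classical solution having the same data.
\end{Lemma}

\begin{proof}
For $U=(u,u_t,u_x)$ the equation takes the form
\[
S(U)U_t=H(U)U_x+G(U),
\]
with $S=\operatorname{diag}(I,M,N)$ and
\[
H=\begin{pmatrix}0&0&0\\0&2K&N\\0&N&0\end{pmatrix},\qquad
G=\begin{pmatrix}u_t\\F\\0\end{pmatrix}.
\]
Conversely, this system propagates the constraint that the third component of $U$ is the $x$-derivative of the first. Here $S$ and $H$ are symmetric, $S>0$ on $\Omega$, and $G(0)=0$. For such a system, $C_c^\infty$ data with values in $\Omega$ give a smooth local solution, which can be continued as long as $U$ stays in a compact subset of $\Omega$ and $U_t,U_x$ stay bounded. See \cite{Ka}, \cite[Theorems 2.1 and 2.2]{Ma} or \cite[Chapter 16]{Tay}.

If $U$ and $\widetilde U$ are $C^1$ solutions and $U$ takes values in $\Omega$, then $W=U-\widetilde U$ satisfies $|S(U)W_t-H(U)W_x|\le C'|W|$ on each compact set, with $C'$ depending on the set and the solutions. Choose $\lambda$ with $\lambda S\pm H\ge0$ on $\Omega$. Multiply by $W$ and integrate over a triangle $|x-x_0|\le\lambda(t_0-t)$, $t\ge0$. By Gronwall's inequality, $W$ vanishes on the triangle if it vanishes on its base. This proves (ii), and the choice $U=0$ gives the compact support in (i).
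\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Suppose first that $u_0,u_1\in C_c^\infty(\R)$ satisfy \eqref{small} with $\varepsilon$ small, and let $u$ be the solution given by Lemma \ref{local}. For $T<T^*$ define
\[
\alpha_k=\sup_{0\le t\le T}\|P_2(t)\|_{L^2(I_k-t)},\qquad
\beta_k=\sup_{0\le t\le T}\|Q_2(t)\|_{L^2(I_k+t)},
\]
and
\[
X(T)=\sum_{k\in\mathbb Z}(\alpha_k+\beta_k).
\]
On a compact time interval only finitely many terms are nonzero, so $X$ is continuous. Sobolev's inequality on a unit interval gives, for $0\le t\le T$,
\begin{equation}\label{sob}
\|P_1(t)\|_{L^\infty(I_k-t)}\le C\alpha_k,\qquad
\|Q_1(t)\|_{L^\infty(I_k+t)}\le C\beta_k .
\end{equation}
Also $|u|\le\|u_\xi\|_{L^1_x}+\|u_\eta\|_{L^1_x}\le X(T)$. Thus
\begin{equation}\label{sup}
|u|+P_1+Q_1\le C_0X(T)\quad\text{on }[0,T]\times\R .
\end{equation}

We will show that
\begin{equation}\label{goal}
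X(T)\le CX(0)+CX(T)^2\qquad\text{whenever } C_0X(T)\le\nu .
\end{equation}
In the next two subsections we assume $C_0X(T)\le\nu$, so that \eqref{boot} holds.

\subsection{Energy estimates on moving intervals}

Fix $\chi\in C_c^\infty((-1,2))$ with $\chi=1$ on $[0,1]$. For $k\in\mathbb Z$ and $|a|\le1$, let
\[
w=Z^au_\xi,\qquad V=\chi(x+t-k)\,w .
\]
The cutoff is annihilated by $\partial_\eta$. Therefore
\[
V_\eta=\chi w_\eta,\qquad
LV=\chi Lw+2\chi'Bw_\eta-4A_2(\chi'w_\xi+\chi''w).
\]
Lemma \ref{structure} gives $|w_\eta|+|Lw|\le CR$ and $|A_2|\le CQ_1$, while $|w|+|w_\xi|\le P_2$. It follows that
\[
|LV|+|V_\eta|+Q_1|V_\xi|\le CR .
\]
The left side vanishes outside the three intervals $I_l-t$ with $|l-k|\le1$.

Since $V(t)$ is supported in an interval of length $3$ and equals $w$ on $I_k-t$, Poincar\'e's inequality yields
\[
\big\||w|+|Zw|\big\|_{L^2(I_k-t)}\le C\|ZV(t)\|_{L^2}.
\]
Applying Lemma \ref{energy} and summing over $|a|\le1$, we obtain
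\begin{equation}\label{window}
\alpha_k\le C\sum_{|l-k|\le1}\Big(\|P_2(0)\|_{L^2(I_l)}+\int_0^T\|R(t)\|_{L^2(I_l-t)}\,dt\Big).
\end{equation}

\subsection{Interaction estimates}

Recall that $R=P_1Q_2+P_2Q_1$. By \eqref{sob},
\[
\|R(t)\|_{L^2((I_l-t)\cap(I_j+t))}\le C\alpha_l\beta_j .
\]
The intersection is empty unless $|2t-(l-j)|\le1$, that is, unless $t$ lies in a certain interval of length one. As the intervals $I_j+t$ cover the line,
\begin{equation}\label{inter}
\int_0^T\|R(t)\|_{L^2(I_l-t)}\,dt\le C\alpha_l\sum_{j}\beta_j\le C\alpha_lX(T).
\end{equation}
Insert \eqref{inter} into \eqref{window} and sum over $k$. This gives
\[
\sum_k\alpha_k\le CX(0)+CX(T)^2 .
\]
The reflection $x\to-x$ exchanges $\xi$ with $\eta$ and $A_2$ with $A_3$, and preserves \eqref{null}. So the same bound holds for $\sum_k\beta_k$, and \eqref{goal} is proved.

Summing \eqref{inter} over $l$ and using $|u_{\xi\eta}|\le CR$, we also get
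\begin{equation}\label{source}
\int_0^T\|u_{\xi\eta}(t)\|_{L^2(\R)}\,dt\le CX(T)^2 .
\end{equation}

\subsection{Global existence}

We first bound $X(0)$. Let $D=\sum_{l\le3}|\partial_x^lu_0|+\sum_{l\le2}|\partial_x^lu_1|$. At $t=0$, Sobolev's inequality shows that $u,u_t,u_x,u_{tx},u_{xx}$ are $O(\varepsilon)$. The identity
\[
u_{tt}=M^{-1}(2Ku_{tx}+Nu_{xx}+F)
\]
then gives $|u_{tt}|\le C\min(\varepsilon,D)$. Differentiating it in $x$, and then in $t$, gives $|u_{ttx}|\le CD$ and $|u_{ttt}|\le CD$. Hence $P_2+Q_2\le CD$ at $t=0$, and $X(0)\le C\varepsilon$.

By \eqref{goal} there is thus a constant $C_1$ such that $X(0)\le C_1\varepsilon$ and
\[
X(T)\le C_1\varepsilon+C_1X(T)^2\qquad\text{whenever }C_0X(T)\le\nu .
\]
If $2C_0C_1\varepsilon\le\nu$ and $4C_1^2\varepsilon<1$, this rules out the value $X(T)=2C_1\varepsilon$. By continuity, $X(T)<2C_1\varepsilon$ for all $T<T^*$. Then \eqref{sup} and Lemma \ref{local} give $T^*=+\infty$. Together with \eqref{source}, we have \eqref{boot} for all $t\ge0$ and
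\begin{equation}\label{final}
\sup_{t\ge0}\|P_2(t)+Q_2(t)\|_{L^2}\le C\varepsilon,\qquad
\int_0^{\infty}\|u_{\xi\eta}(t)\|_{L^2}\,dt\le C\varepsilon^2 .
\end{equation}

Now take arbitrary data satisfying \eqref{small}. Cutting off and mollifying, we approximate them in the norm of \eqref{small} by $C_c^\infty$ data of size at most $2\varepsilon$. For $\varepsilon_0$ small, the corresponding solutions are global and satisfy \eqref{boot} and \eqref{final} uniformly. They are therefore bounded in $C^2$, with third derivatives bounded in $L^\infty_tL^2_x$.

A smooth function $f$ with $f_t,f_x$ bounded in $L_t^\infty L_x^2$ is uniformly H\"older continuous with exponent $1/2$. In $x$ this is the Cauchy--Schwarz inequality. In $t$, compare $f(t,x)$ and $f(s,x)$ with their averages over $[x,x+|t-s|]$. So the second derivatives of the approximate solutions are equicontinuous. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^2_{\rm loc}([0,\infty)\times\R)$ to a global classical solution $u$ of \eqref{eq}--\eqref{data}. The limit satisfies \eqref{boot} and, by Fatou's lemma, the second bound in \eqref{final}. It is unique by Lemma \ref{local}(ii).

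\subsection{Asymptotic behavior}

Integration along the lines of slope $\mp1$ gives
\begin{align*}
u_\xi(t,x-t)&=u_\xi(0,x)+\int_0^tu_{\xi\eta}(s,x-s)\,ds,\\
u_\eta(t,x+t)&=u_\eta(0,x)+\int_0^tu_{\xi\eta}(s,x+s)\,ds .
\end{align*}
By the second bound in \eqref{final} and Minkowski's inequality, the right sides are continuous in $t$ with values in $L^2(\R)$, and converge in $L^2(\R)$ as $t\to+\infty$. Call their limits $f_+$ and $f_-$, respectively. Since translations are continuous in $L^2$, we have $u_t,u_x\in C(\R^+;L^2)$. As $u_0\in L^2$, it follows that $u\in C(\R^+;\dot H^1)\cap C^1(\R^+;L^2)$.

Let $v$ solve $v_{\xi\eta}=0$ with data $(v_0,v_1)\in\dot H^1\times L^2$ given by
\[
v_0'=\tfrac12(f_+-f_-),\qquad v_1=\tfrac12(f_++f_-).
\]
Then $v_\xi=f_+(x+t)$ and $v_\eta=f_-(x-t)$, so \eqref{free} holds. Theorem \ref{main} is proved. \qed

\end{document}
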